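\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\inc}{\subseteq}
\newcommand{\ct}{^{\mathrm{cont}}}
\newcommand{\ax}{^{\mathrm{ax}}}
\newcommand{\br}{^{\mathrm{Br}}}
\newcommand{\ncl}{^{\natural}}
\newcommand{\inn}[1]{{#1}_{>1}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Frac}{Frac}

\title[Natural, axes, and continuous closure]{A short proof of the Epstein--Hochster theorem on natural, axes, and continuous closure}
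\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22, 13F45; Secondary 13A30}
\keywords{continuous closure, axes closure, natural closure, seminormal ring, fiber ring}

\begin{document}
\begin{abstract}
Let $I$ be an ideal without embedded primes in an excellent ring. Epstein and Hochster proved that $I$ is naturally closed if and only if it is axes closed, and that in an affine $\C$-algebra these conditions hold if and only if $I$ is continuously closed. We give a short, self-contained proof, whose algebraic part applies to every Noetherian ring. The seminormal ring that excludes an element $f$ from the closure of $I$ is written down explicitly, by gluing finitely many curves on the blow-up of $I+(f)$. The proof uses no Rees valuations, symbolic powers, seminormalization, or Artin approximation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

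\section{Introduction}\label{sec:intro}

Brenner \cite{Br} asked whether the continuous closure of an ideal in an affine $\C$-algebra equals its axes closure, which is defined algebraically. Epstein and Hochster \cite{EH} found that the two can differ, but that an ideal without embedded primes is closed for one exactly when it is closed for the other. The positive result rests on their theorem that a naturally closed primary ideal of an excellent ring is axes closed. Our purpose is to prove these positive results by a shorter and more elementary argument.

We first recall the definitions. All rings are commutative, and local rings are Noetherian. A reduced Noetherian ring $A$ is \emph{seminormal} if it contains every element $x$ of its total quotient ring for which $x^2,x^3\in A$. By a \emph{test ring} we mean a complete one-dimensional seminormal local ring. Following \cite{EH}, the \emph{axes closure} $I\ax$ of an ideal $I$ of a Noetherian ring $R$ consists of the $f\in R$ such that $f\in IA$ for every homomorphism from $R$ to a test ring $A$. (We use the same letter for an element and its images.) The \emph{natural closure} of $I$ is
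\[
I\ncl=I+\inn I,\qquad\text{where}\quad \inn I=\{g\in R: g^n\in I^{n+1}\text{ for some }n\geq 1\}.
\]

If $R$ is an affine $\C$-algebra with algebraic set $X$, the \emph{continuous closure} $I\ct$ consists of the $f\in R$ that are linear combinations on $X$ of elements of $I$, with coefficients continuous in the Euclidean topology. Brenner's original axes closure, which we denote by $I\br$, is defined like $I\ax$ but with $\C$-algebra maps to \emph{rings of axes}. These are the coordinate rings of affine curves whose components are smooth, pass through a common point, and are otherwise disjoint, the completed local ring at that point being $\C[\![x_1,\dots,x_s]\!]/(x_ix_j:i\neq j)$.

We prove the following for an ideal $I$ of an arbitrary Noetherian ring $R$.
\begin{enumerate}[label=(\Alph*)]
\item One has $I\ncl\inc I\ax$, with equality whenever $I\ncl$ has no embedded primes. In particular, naturally closed primary ideals are axes closed. See Theorem~\ref{thm:main}.
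\item If $f\notin I\ax$ and $r\in R$ is a non-zerodivisor, there is a map to a test ring $A$ such that $f\notin IA$ and $r$ is a non-zerodivisor in $A$. See Theorem~\ref{thm:crit}.
\item If $R$ is an affine $\C$-algebra, then $I\ncl\inc I\ct\inc I\ax=I\br$. See Theorem~\ref{thm:cont}.
\end{enumerate}
These statements contain \cite[Theorem 7.8 and Corollaries 7.14 and 7.15]{EH}.

The proof in \cite{EH}, the only earlier one known to us, begins by describing $\inn I$ through Rees valuations. A base change theorem makes the residue field infinite. Excellence and a theorem of Eisenbud and Hochster on symbolic powers then allow the Rees valuations to be replaced by curves, which reduces the problem to dimension one. There the ideal is followed up to the seminormalization, one element at a time. The comparison of $I\ax$ with $I\br$, and through it with $I\ct$, uses Artin approximation.

We keep from \cite{EH} the plan of selecting finitely many curves by a chain condition, and make two changes. First, we blow up $J=I+fR$ and work in the chart $R[J/g]$ belonging to the element $g$ that is to be detected. Since $g$ generates $J$ on that chart, no orders of vanishing have to be controlled, and any curve through a point of the special fiber will do provided $g$ is not identically zero on it. Second, we glue the curves directly. The resulting ring has the form $A=R+\n$, so that $IA=I+I\n$ can be read off.

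Several other ideas come from earlier work. Koll\'ar \cite{Kol} proposed testing at finitely many points of a blow-up as a reformulation of the axes condition, without claiming equivalence. Theorem~\ref{thm:crit} is an exact statement in that spirit, and its finiteness step resembles his Wronskian test. The ideal $N_P(J)$ of Definition~\ref{def:N} occurs, for local rings, in H\"ubl's work \cite{Hu}, and is a relative of Epstein's special part of the integral closure \cite{Ep}. Further credit is given where it is due.

Besides basic commutative algebra, we quote four standard results.
\begin{enumerate}[label=(\roman*)]
\item\label{EN} (Eakin--Nagata.) If a Noetherian ring is module-finite over a subring, the subring is Noetherian \cite[Theorem 3.7]{Mat}.
\item\label{Nag} The normalization of a complete local domain is module-finite over it and local \cite[Theorem 4.3.4]{HS}.
\item\label{KA} (Krull--Akizuki.) The normalization of a one-dimensional local domain $D$ is a Dedekind domain, and its residue fields at maximal ideals are finite over the residue field of $D$ \cite[Theorem 11.7]{Mat}.
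\item\label{GR} If a finitely generated algebra over a Noetherian domain has geometrically reduced generic fiber, its fibers over some nonempty open set are reduced \cite[Th\'eor\`eme 9.7.7]{EGA}. This is needed only for (C).
\end{enumerate}

The paper is arranged as follows. Two lemmas on test rings occupy \S\ref{sec:semi}. In \S\ref{sec:crit} we prove the Key Lemma and deduce a criterion for membership in $I\ax$. We apply it at the minimal primes of $I$ in \S\ref{sec:nat}, and at the closed points of a complex algebraic set in \S\ref{sec:cont}.

\section{One-dimensional seminormal rings}\label{sec:semi}

This section provides a way to build test rings and a way to prove membership in their ideals. Both are known, and we include the short proofs. The construction is Traverso's gluing \cite{Tr}; compare \cite[Theorem 3.3]{EH}.

\begin{defn}
Let $\m$ be a maximal ideal of a ring $R$. A \emph{branch of $R$ at $\m$} is an $R$-algebra $V$ that is a complete discrete valuation ring, such that $\m V\neq V$ and the residue field of $V$ is finite over $R/\m$. The map $R\to V$ may have a kernel.
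\end{defn}

\begin{lemma}\label{lem:glue}
Let $(V_1,\n_1),\dots,(V_s,\n_s)$ be branches of $R$ at $\m$, where $s\geq 1$. Put $W=\prod_i V_i$ and $\n=\prod_i\n_i$, and let $A\inc W$ be the sum of $\n$ and the image of $R$. Then $A$ is a test ring.
\end{lemma}

\begin{proof}
Clearly $A$ is a reduced ring with $A/\n=k:=R/\m$. Since $W/\n$ is finite over $k$ and $\n\inc A$, the ring $W$ is module-finite over $A$. So $A$ is Noetherian by \ref{EN}, and has dimension one. Every maximal ideal of $A$ lies under one of $W$ and hence contains $\n$, so $A$ is local. It is complete because it is an open, hence closed, subgroup of the $\n$-adically complete ring $W$.

If $t\in\n$ has no zero coordinate, then $tW\inc A$, so $A[1/t]=\prod_i\Frac(V_i)$ is the total quotient ring of $A$. Let $x$ be an element of it with $x^2,x^3\in A$. Then $x\in W$, and its class $\bar x$ in the reduced ring $W/\n$ satisfies $\bar x^2,\bar x^3\in k$. Either $\bar x=0$ or $\bar x=\bar x^3/\bar x^2\in k$. In both cases $x\in A$.
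\end{proof}

For versions of the next lemma, see \cite[Corollary 3.4]{Br}, \cite[Lemma 5.7]{EH}, and \cite[Lemma 1]{BS}.

\begin{lemma}\label{lem:member}
Let $(A,\m_A)$ be a test ring, $\fa$ an ideal of $A$, and $g\in A$. If $g^n\in\m_A\fa^n$ for some $n\geq1$, then $g\in\m_A\fa$.
\end{lemma}

\begin{proof}
By \ref{Nag}, the normalization $W$ of $A$ is module-finite over $A$ and is a finite product of discrete valuation rings $(V_i,\n_i)$. Put $\n=\prod_i\n_i=\Rad(\m_AW)$. Since $W/A$ has finite length, $A$ contains a power of $\n$, and so contains all high powers of any $x\in\n$. If $e\geq1$ and $x^j\in A$ for all $j>e$, seminormality gives $x^e\in A$. By descending induction $x\in A$. Thus $\n=\m_A$.

Comparing orders in $V_i$ shows that $g\in\n_i\fa V_i$ for every $i$. (If $\fa V_i=0$, then $g=0$ in $V_i$.) Hence $g\in\n\fa W=\n\fa=\m_A\fa$.
\end{proof}

\section{A criterion for axes closure}\label{sec:crit}

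In this section $R$ is any Noetherian ring. We show that membership in an axes closure is decided by the nilpotent elements of degree one in certain fiber rings.

\begin{defn}\label{def:N}
For an ideal $J$ and a prime $P$ of $R$, let
\[
N_P(J)=\{g\in J: g^n\in PJ^n\text{ for some }n\geq1\}.
\]
\end{defn}

These are the elements of $J$ whose classes in $J/PJ$ are nilpotent in the graded ring $F_P(J)=\bigoplus_{n\geq0}J^n/PJ^n$. Therefore $N_P(J)$ is an ideal containing $PJ$. Clearing denominators shows that $N_P(J)R_P=N_{PR_P}(JR_P)$.

\begin{lemma}\label{lem:curve}
Let $\m$ be a maximal ideal of $R$, let $r\in R$ be a non-zerodivisor, and let $g\in J\setminus N_\m(J)$.
\begin{enumerate}[label=(\alph*)]
\item There is a branch $V$ of $R$ at $\m$ such that $JV=gV$ and $gr\neq0$ in $V$.
\item If $R$ is an affine $\C$-algebra, $V$ may be obtained from a $\C$-algebra map $R\to\C[Y]$ by completing at a point $y\in Y$, where $Y$ is a smooth irreducible affine curve and $J\C[Y]=g\C[Y]$.
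\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=R[J/g]\inc R[1/g]$, the ascending union of the modules $J^n/g^n$. If $\m B=B$, then $1=a/g^n$ with $a\in\m J^n$ for some $n$, so $g^{n+e}=g^ea\in\m J^{n+e}$ for large $e$, contrary to hypothesis. Hence $\m B$ lies in a maximal ideal $\fM$ of $B$, and $B/\fM$ is finite over $R/\m$ by the Nullstellensatz. Since $JB=gB$, it suffices to find a branch of $B$ at $\fM$ in which $h=gr$ is nonzero.

If $h\notin\fM$, take $V=(B/\fM)[\![t]\!]$. Suppose that $h\in\fM$. As $h$ is a non-zerodivisor in $R[1/g]$, and so in $B$, some prime contained in $\fM$ omits $h$. Let $\fq$ be maximal among such primes. Then $D=(B/\fq)_\fM$ is a local domain, not a field, in which the nonzero element $h$ lies in every nonzero prime. So $D$ has only finitely many primes of height one. By the principal ideal theorem they cover the maximal ideal, and prime avoidance gives $\dim D=1$. Let $V$ be the completion of the normalization of $D$ at a maximal ideal. It contains $D$, and it is a branch by \ref{KA}.

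For (b), let $Y$ be the affine line in the first case. In the second, $B/\fq$ is a one-dimensional affine domain, and we let $\C[Y]$ be its normalization.
\end{proof}

\begin{keylem}\label{keylem}
Let $I$ be an ideal of $R$, let $f\in R$, and put $J=I+fR$. Suppose that $f\notin I+N_\m(J)$ for some maximal ideal $\m$. Then for every non-zerodivisor $r\in R$ there is a map from $R$ to a test ring $A$ such that $f\notin IA$ and $r$ is a non-zerodivisor in $A$.
\end{keylem}

\begin{proof}
The set $J\setminus N_\m(J)$ is nonempty, as it contains $f$. For each $g$ in it, choose a branch $(V_g,\n_g)$ as in Lemma~\ref{lem:curve}, and let $K_g$ be the ideal of elements of $J$ that map into $J\n_g=g\n_g$. Then $\m J\inc K_g$ and $g\notin K_g$. In particular, $\bigcap_gK_g\inc N_\m(J)$. Since $J/\m J$ is a finite-dimensional vector space, there are $g_1,\dots,g_s$, with $s\geq1$, such that
\[
K_{g_1}\cap\dots\cap K_{g_s}\inc N_\m(J).
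\]
Glue $V_{g_1},\dots,V_{g_s}$ as in Lemma~\ref{lem:glue} to get a test ring $A$. The element $r$ is nonzero in each $V_{g_i}$, so it is a non-zerodivisor in $A$.

Because $A$ is the sum of $\n$ and the image of $R$, the ideal $IA$ is the sum of $I\n$ and the image of $I$. If $f\in IA$, there is therefore $a\in I$ such that $f-a$ maps into $I\n$. Then $f-a$ lies in every $K_{g_i}$, and so in $N_\m(J)$. This contradicts the hypothesis.
\end{proof}

\begin{thm}\label{thm:crit}
Let $I$ be an ideal of a Noetherian ring $R$, let $f\in R$, and put $J=I+fR$. Then $f\in I\ax$ if and only if
\begin{equation}\tag{$*$}\label{star}
f\in\bigl(I+N_P(J)\bigr)R_P\quad\text{for every prime $P$ of $R$.}
\end{equation}
If $f\notin I\ax$ and $r\in R$ is a non-zerodivisor, there is a map from $R$ to a test ring $A$ such that $f\notin IA$ and $r$ is a non-zerodivisor in $A$.
\end{thm}

\begin{proof}
Assume \eqref{star}, and consider a map to a test ring $(A,\m_A)$. It factors through $R_P$, where $P$ is the contraction of $\m_A$. By Lemma~\ref{lem:member}, $N_P(J)$ maps into $\m_AJA$. Hence $JA=IA+\m_AJA$, and Nakayama's lemma gives $f\in IA$. Thus $f\in I\ax$.

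If \eqref{star} fails at $P$, apply the Key Lemma to $R_P$, in which $r$ is still a non-zerodivisor. This proves the converse and the last statement.
\end{proof}

\section{Natural closure and axes closure}\label{sec:nat}

We now read the criterion at the minimal primes of $I$. Two elementary facts about $\inn I$ are needed. First, it is an ideal. It is clearly closed under multiplication by $R$. If $g,h\in\inn I$, then $g^n,h^n\in I^{n+1}$ for a common $n$, and
\[
(g+h)^{n(n+2)}\in(g^n,h^n)^{n+1}\inc I^{n(n+2)+1}.
\]
Second, its formation commutes with localization, because $wg^n\in I^{n+1}$ implies $(wg)^n\in I^{n+1}$. Thus $I\ncl$ is an ideal between $I$ and $\Rad(I)$, and $I\ncl R_P=(IR_P)\ncl$ for every prime $P$.

The computation that ends the next proof is a standard one with reductions; compare the treatment of the special part of the integral closure in \cite{Ep}.

\begin{thm}\label{thm:main}
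Let $I$ be an ideal of a Noetherian ring $R$. Then $I\ncl\inc I\ax$, and equality holds if $I\ncl$ has no embedded primes.
\end{thm}

\begin{proof}
Let $g^n\in I^{n+1}$, and consider a map to a test ring $(A,\m_A)$. Either $IA=A$, or $g^n\in\m_A(IA)^n$ and Lemma~\ref{lem:member} applies. In both cases $g\in IA$. This proves the inclusion.

Now suppose that $I\ncl$ has no embedded primes. Let $f\in I\ax$ and $J=I+fR$. The associated primes of $I\ncl$ are the minimal primes $P$ of $I$, so it suffices to show that $f\in(IR_P)\ncl$ for each of these. Localizing at $P$ and using Theorem~\ref{thm:crit}, we may assume that $(R,\m)$ is local, that $I$ is $\m$-primary, and that
\[
f=a+g,\qquad a\in I,\qquad g^n\in\m J^n\ \text{ for some }n\geq1.
\]
Since $J=I+gR$, we have $J^n=IJ^{n-1}+g^nR\inc IJ^{n-1}+\m J^n$. By Nakayama's lemma $J^n=IJ^{n-1}$, whence $J^{n+j}\inc I^j$ for all $j\geq0$. Choose $e\geq1$ with $\m^e\inc I^{n+1}$. Then
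\[
g^{ne}\in\m^eJ^{ne}\inc I^{n+1}I^{ne-n}=I^{ne+1}.
\]
So $g\in\inn I$, and $f\in I\ncl$.
\end{proof}

\begin{cor}\label{cor:main}
Let $I$ be an ideal of a Noetherian ring $R$.
\begin{enumerate}[label=(\alph*)]
\item If $I$ has no embedded primes (for instance, if $I$ is primary), then $I=I\ncl$ if and only if $I=I\ax$.
\item If $R/I$ is zero-dimensional, then $I\ncl=I\ax$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. In (b), no ideal containing $I$ has an embedded prime.
\end{proof}

\section{Continuous closure and rings of axes}\label{sec:cont}

In this section $R$ is an affine $\C$-algebra with algebraic set $X$. To bring in continuous functions and affine curves, we first show that a failure of \eqref{star} can be seen at a point of $X$.

\begin{prop}\label{pr:closed}
Let $I$ be an ideal of $R$, let $f\in R\setminus I\ax$, and put $J=I+fR$. Then $f\notin I+N_\m(J)$ for some maximal ideal $\m$.
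\end{prop}

\begin{proof}
By Theorem~\ref{thm:crit} there is a prime $P$ such that the module $M=J/(I+N_P(J))$ has $M_P\neq0$. Let $G$ be the quotient of $F_P(J)$ by its nilradical. This is a finitely generated graded $R/P$-algebra with $G_1=J/N_P(J)$. Its generic fiber is a localization of $G$, so it is reduced, and hence geometrically reduced since the characteristic is $0$. By \ref{GR} and the Nullstellensatz, $G/\m G$ is reduced for some maximal ideal $\m\supseteq P$.

An element of $N_\m(J)$ has nilpotent, hence zero, class in the degree one part of $G/\m G$. That is, $N_\m(J)\inc N_P(J)+\m J$. If $f$ were in $I+N_\m(J)$, we would get $M=\m M$, so $M_\m=0$ and therefore $M_P=0$, a contradiction.
\end{proof}

In the next proof, the argument for the first inclusion is Brenner's \cite[\S2]{Br}. The second freezes the coefficients at a point, as in the pointwise test of Fefferman and Koll\'ar \cite{FK}.

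\begin{thm}\label{thm:cont}
For every ideal $I$ of an affine $\C$-algebra $R$,
\[
I\ncl\inc I\ct\inc I\ax=I\br.
\]
\end{thm}

\begin{proof}
Let $I=(f_1,\dots,f_d)$, and put $\rho=(\sum_i|f_i|^2)^{1/2}$ on $X$. If $g^n\in I^{n+1}$, then locally on $X$ we have $|g|\leq c\rho^{1+1/n}$ for a constant $c$. The functions $g\overline{f_i}/\rho^2$ are then locally bounded by $c\rho^{1/n}$, so they extend by zero to continuous functions $\varphi_i$ on $X$, and $g=\sum_i\varphi_if_i$. Thus $I\ncl\inc I\ct$.

Next let $f=\sum_i\varphi_if_i$ on $X$ with the $\varphi_i$ continuous, and put $J=I+fR$. Let $x\in X$ have maximal ideal $\m$, and set $g=f-\sum_i\varphi_i(x)f_i\in J$. Suppose that $g\notin N_\m(J)$. Lemma~\ref{lem:curve}(b), with $r=1$, gives a morphism $\gamma:Y\to X$ from a smooth irreducible curve and a point $y$ with $\gamma(y)=x$, such that $g\circ\gamma$ is not identically zero and $f_i\circ\gamma=u_i\cdot(g\circ\gamma)$ with $u_i\in\C[Y]$. Then
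\[
1=\sum_i\bigl(\varphi_i\circ\gamma-\varphi_i(x)\bigr)u_i
\]
away from the finitely many zeros of $g\circ\gamma$, and so on all of $Y$ by continuity. This is impossible, as the right side vanishes at $y$. Hence $f\in I+N_\m(J)$ for every $\m$, and $f\in I\ax$ by Proposition~\ref{pr:closed}.

The completion of a ring of axes at any maximal ideal has the form $\C+\prod_{i=1}^sx_i\C[\![x_i]\!]$, with $s=1$ at smooth points, and is a test ring by Lemma~\ref{lem:glue}. Ideal membership can be checked in these completions, so $I\ax\inc I\br$.

Finally, let $f\notin I\ax$. Take $\m$ as in Proposition~\ref{pr:closed}, and construct the ring $A$ of the Key Lemma from branches that come from pointed curves $(Y_i,y_i)$ as in Lemma~\ref{lem:curve}(b). The map $R\to A$ factors through a $\C$-algebra map to
\[
S=\Bigl\{(a_1,\dots,a_s)\in\prod_i\C[Y_i]:a_1(y_1)=\dots=a_s(y_s)\Bigr\}.
\]
This is a ring of axes: it is the coordinate ring of the union of the $s$ coordinate curves through $(y_1,\dots,y_s)$ in $Y_1\times\dots\times Y_s$ (compare \cite[Remark 3.2]{Br}). Since $f\notin IA$, we have $f\notin IS$, and so $f\notin I\br$.
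\end{proof}

Combining this with Corollary~\ref{cor:main} completes the proof of the theorem of Epstein and Hochster.

\begin{cor}
Let $I$ be an ideal of an affine $\C$-algebra $R$. If $I$ has no embedded primes, then the conditions $I=I\ncl$, $I=I\ct$, $I=I\ax$, and $I=I\br$ are equivalent. If $R/I$ is zero-dimensional, then $I\ncl=I\ct=I\ax=I\br$. \qed
\end{cor}

The hypothesis on embedded primes cannot be omitted. By \cite[Example 9.2]{EH}, the continuous closure of $(u^2,v^2,uvx^2)\inc\C[u,v,x]$ is not axes closed.

\begin{thebibliography}{EGA}

\bibitem[Br]{Br} H.~Brenner, \emph{Continuous solutions to algebraic forcing equations}, arXiv:math/0608611, 2006.

\bibitem[BS]{BS} H.~Brenner and J.~Steinbuch, \emph{Tight closure and continuous closure}, arXiv:1712.00337, 2017.

\bibitem[Ep]{Ep} N.~Epstein, \emph{Reductions and special parts of closures}, J. Algebra \textbf{323} (2010), 2209--2225.

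\bibitem[EH]{EH} N.~Epstein and M.~Hochster, \emph{Continuous closure, axes closure, and natural closure}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3315--3362; arXiv:1106.3462. Statement numbers refer to the version dated July 2, 2015.

\bibitem[FK]{FK} C.~Fefferman and J.~Koll\'ar, \emph{Continuous solutions of linear equations}, From Fourier analysis and number theory to Radon transforms and geometry, Dev. Math., vol.~28, Springer, New York, 2013, pp.~233--282.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966), 5--255.

\bibitem[Hu]{Hu} R.~H\"ubl, \emph{Evolutions and valuations associated to an ideal}, J. Reine Angew. Math. \textbf{517} (1999), 81--101.

\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge Univ. Press, 2006.

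\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Continuous closure of sheaves}, Michigan Math. J. \textbf{61} (2012), 475--491.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge Univ. Press, 1986.

\bibitem[Tr]{Tr} C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970), 585--595.

\end{thebibliography}
\end{document}
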